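\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\be}{\mathbf e}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\spec}{spec}

\title[Many-body ground states at the Chandrasekhar limit]
{Ground States at the Chandrasekhar Limit in the Exact Many-Body Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $N$ pseudo-relativistic fermions or bosons with Newtonian attraction, at the largest coupling constant for which the system is stable. At the corresponding threshold, the Hartree--Fock and Hartree--Fock--Bogoliubov theories have no minimizer. We prove that the exact Hamiltonian behaves in the opposite way. For every $N\ge2$ and every total momentum, it has an isolated ground state of positive energy up to and including the critical coupling. The proof rests on a remainder estimate for the sharp many-body Hardy--Kato inequality, whose constant is unknown. For fermions, we also prove that the critical couplings decrease strictly from some particle number on.
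\end{abstract}

\maketitle

\section{Introduction}

A cold star made of $N$ identical particles of mass $m>0$ is modeled by the Hamiltonian
\begin{equation}\label{H}
H_N=\sum_{i=1}^N\sqrt{p_i^2+m^2}-\kappa V_N,\qquad V_N=\sum_{i<j}\frac1{|x_i-x_j|},
\end{equation}
where $p_i=-i\nabla_{x_i}$ and $\kappa>0$ is proportional to the gravitational constant. The rest energy is included. The operator acts on the antisymmetric $N$-fold tensor power of $L^2(\R^3;\C^q)$. Unless fermions are specified, everything below also holds for bosons, that is, on the symmetric tensor power.

Since $0\le\sqrt{p^2+m^2}-|p|\le m$, the stability of the star is decided by the \emph{massless} operator
\[
h_N=T_N-\kappa V_N,\qquad T_N=\sum_{i=1}^N|p_i|.
\]
By scaling, $H_N$ is bounded from below if and only if $\kappa$ does not exceed the \emph{critical coupling}
\begin{equation}\label{kappaN}
\kappa_N:=\inf_{\Psi}\frac{\av{\Psi,T_N\Psi}}{\av{\Psi,V_N\Psi}},\qquad \kappa_1:=\infty.
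\end{equation}
Following Lieb and Thirring \cite{LT}, Lieb and Yau \cite{LY87} proved that, for fermions, $N^{2/3}\kappa_N$ converges to a positive and finite limit. This is the quantum-mechanical form of Chandrasekhar's limiting mass. Analogous asymptotics for other dimensions and kinetic energies were obtained in \cite{FHLS}, and very recently in \cite{Sch,Vis}. These results locate the threshold, but they do not describe the star at the threshold.

In the effective theories, this question has been answered. Lenzmann and Lewin \cite{LL} constructed Hartree--Fock (HF) and Hartree--Fock--Bogoliubov (HFB) minimizers below the critical mass, and they expected HFB minimizers not to exist at that mass \cite[Remark 8]{LL}. Chen, Guo, Nam and Ou Yang \cite{CGNO} confirmed this. They also showed that the critical HF couplings decrease strictly in $N$, that no HF minimizer exists at these couplings, and that the minimizers shrink to a point as a critical coupling is approached. See \cite{CGNO2} for Yukawa forces.

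For the Hamiltonian \eqref{H} itself, we know of results at $\kappa=\kappa_N$ only when $N=2$. In the rest frame, $H_2$ is the operator studied by Herbst \cite{He}, and its ground state energy stays positive at the critical coupling \cite{RRSMS}. The analysis of this case uses the explicit value of the critical constant and an explicit Mellin symbol or ground state representation. None of these is available for general $N$. The many-body methods of Zhislin \cite{Zh} and of Lewis, Siedentop and Vugalter \cite{LSV} need the energy to control the kinetic energy, which fails at the threshold.

The aim of this paper is to settle, for every $N$, whether the exact Hamiltonian has a ground state at the critical coupling. This is the many-body form of the question in \cite{LL}; we have not seen it printed as a conjecture. The answer turns out to be the opposite of the mean-field one.

Our starting point is the \emph{existence-nonexistence alternative} of \cite{CGNO}. A minimizer of the massless problem can be shrunk at no cost in energy. It therefore excludes a minimizer of the massive problem, and it cannot occur in a proper part of a stable system, since gravity has long range. In \cite{CGNO}, this excludes dichotomy and drives an induction on $N$. (An induction of the same kind was used by Rosenzweig \cite{Ro} for the Lieb--Oxford inequality.) We use the idea to show that no proper cluster of a stable star can carry momentum at zero energy. This makes the massless operator locally compact away from the configuration in which all particles collide. The remaining step is specific to the linear theory. There, local compactness and dilation symmetry together \emph{forbid} a massless minimizer at rest, and the alternative is decided in favor of the massive problem.

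\subsection{Ground states}
Since $H_N$ is translation-invariant, ground states have to be sought at a fixed total momentum $P\in\R^3$. Let
\[
X=\Big\{x\in\R^{3N}:\ \sum_i x_i=0\Big\},\qquad R=|x|,\qquad (k_1,\dots,k_N)=-i\nabla_X .
\]
Let $\cD$ be the space of functions in $C_c^\infty(X\setminus\{0\};(\C^q)^{\otimes N})$ with the prescribed statistics. The Fourier transform in the center of mass decomposes $H_N$, $h_N$ and $T_N$ into fibers $H_N(P)$, $h_N(P)$ and $T_N(P)$. They are obtained by setting $p_i=k_i+P/N$, and they satisfy
\begin{equation}\label{lip}
\|H_N(P)-H_N(P')\|\le|P-P'|\qquad\text{for all } m\ge0.
\end{equation}
In particular, $h_N\ge0$ if and only if $h_N(P)\ge0$ for every $P$. For $\kappa\le\kappa_N$, we take the Friedrichs extensions from $\cD$. Their form domain $\cQ$ does not depend on $m$ or $P$, and it contains all $H^{1/2}$ functions with the prescribed statistics. We write $H[\psi]$ for a quadratic form, $\av{W}_\psi=\av{\psi,W\psi}$, and
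\[
E_N(P)=\inf\spec H_N(P),\qquad
\Sigma_N(P)=\min_{1\le K<N}\ \inf_{Q\in\R^3}\big(E_K(Q)+E_{N-K}(P-Q)\big),
\]
where $E_1(P)=\sqrt{P^2+m^2}$.

\begin{thm}[Ground states at the critical coupling]\label{thm:main}
Let $N\ge2$, $m>0$, $P\in\R^3$ and $0<\kappa\le\kappa_N$. Then $E_N(P)$ is an isolated eigenvalue of $H_N(P)$ of finite multiplicity, and
\[
0<E_N(P)<\Sigma_N(P).
\]
Moreover, let $\psi_n$ be normalized ground states for a sequence of couplings increasing to $\kappa_N$. Then a subsequence of $\{\psi_n\}$ converges in $H^s(X)$, for every $s<1/2$, to a ground state at the coupling $\kappa_N$.
\end{thm}

Thus the heaviest stable star has a ground state for every $\kappa\le\kappa_2$. In contrast with the HF theory, there are no exceptional couplings and there is no blow-up. For $\kappa<\kappa_N$, the theorem is within reach of the methods of \cite{Zh,LSV}; the new case is $\kappa=\kappa_N$. It depends on the following substitute for coercivity.

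\begin{thm}[Remainder in the sharp many-body Hardy--Kato inequality]\label{thm:rem}
Let $N\ge2$, $0<\kappa\le\kappa_N$ and $0<\theta<1$. There is a constant $C$ such that, for all $\psi\in\cQ$ and $P\in\R^3$,
\begin{gather}
\av{R^{-\theta}}_\psi\le C\,\big(h_N(0)[\psi]\big)^{\theta}\,\|\psi\|^{2-2\theta},\label{unc}\\
\sum_{i=1}^N|p_i|^\theta\le C\big(h_N(P)+1+|P|\big).\label{sub}
\end{gather}
\end{thm}

For one particle in a critical Coulomb field, inequalities of the type \eqref{sub} are due to Solovej, S{\o}rensen and Spitzer \cite{SSS} and to Frank \cite{Fr}. Our proof uses no information on the value of $\kappa_N$ other than the elementary bound \eqref{kato} below. It also allows proper clusters to be critical themselves.

\subsection{The critical couplings}
By \eqref{unc}, the massless problem has no minimizer at rest. For a moving star, the alternative takes the following form.

\begin{thm}[Alternative at the threshold]\label{thm:alt}
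Let $N\ge2$, $m>0$ and $\kappa=\kappa_N$. Exactly one of the following holds.
\begin{enumerate}
\item[(A)] The kernel of $h_N(P)$ is trivial for every $P$. Then $\inf\spec H_N=\min_PE_N(P)>0$, and every fiber is unbounded from below at every coupling larger than $\kappa_N$.
\item[(B)] The kernel of $h_N(P)$ is nontrivial for every $P\ne0$. Then $E_N(P)\to0$ as $|P|\to\infty$, and $\kappa_{N+1}<\kappa_N$.
\end{enumerate}
For bosons, \textup{(A)} holds.
\end{thm}

We are not able to exclude (B) for fermions. Theorems \ref{thm:main} and \ref{thm:rem} hold in both cases, and so does our last result.

\begin{thm}[Strict monotonicity]\label{thm:mono}
For fermions, there is $N_0=N_0(q)$ such that $\kappa_{N+1}<\kappa_N$ for all $N\ge N_0$.
\end{thm}

Hence a large star collapses as a whole: at its threshold, every proper subsystem is strictly stable. We do not know whether one can take $N_0=2$.

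\subsection*{Organization of the proof}
Section \ref{sec:loc} collects the localization estimates. Section \ref{sec:massless} treats the massless problem and proves Theorem \ref{thm:rem}. Theorems \ref{thm:main} and \ref{thm:alt} are proved in Section \ref{sec:gs}, and Theorem \ref{thm:mono} in Section \ref{sec:mono}. Constants may depend on $N$, $\kappa$, $m$ and $\theta$, unless they are called absolute.

\section{Localization estimates}\label{sec:loc}

In this section, $m\ge0$ and $H=H_N(P)$. Thus $H=h_N(P)$ when $m=0$.

\subsection{The localization formula}
We recall from \cite[Theorem 7.12]{LiLo} that
\[
\sqrt{p^2+m^2}-m=\int_{\R^3}(1-\cos p\cdot z)\,\nu_m(z)\,dz,\qquad 0<\nu_m(z)\le\nu_0(z)=\frac1{\pi^2|z|^4},
\]
with $\nu_m$ radial. Expanding at $p=0$ gives $\int|z|^2\nu_m=3/m$ for $m>0$. Given $i$ and $z$, let $x'\in X$ be obtained from $x$ by moving particle $i$ by $z$ and recentering. Then $|x'-x|\le|z|$, and
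\begin{equation}\label{levy}
H[\psi]=\av{Nm-\kappa V_N}_\psi+\frac12\sum_i\iint\nu_m(z)\,\big|\psi(x)-e^{iz\cdot P/N}\psi(x')\big|^2dx\,dz.
\end{equation}
Let $\chi=(\chi_\alpha)$ be a bounded smooth family of real functions on $X\setminus\{0\}$, and let $\psi\in\cD$. Expanding the squares in \eqref{levy}, as in \cite{LY88}, we obtain
\begin{equation}\label{ims}
\Big|\sum_\alpha H[\chi_\alpha\psi]-\operatorname{Re}H(|\chi|^2\psi,\psi)\Big|\le\cL_m(\chi,\psi),
\end{equation}
where
\[
\cL_m(\chi,\psi):=\frac12\sum_i\iint\nu_m(z)\,|\chi(x)-\chi(x')|^2\,|\psi(x)|\,|\psi(x')|\,dx\,dz.
\]
We put $F(s)=4\sinh^2(s/4)$, and note that $s^2/4\le F(s)\le e^{|s|/2}$.

\begin{lem}\label{lem:ims}
\textup{(1)} If $|\chi|\le1$ and $|\nabla\chi|\le M/(R+\ell)$ with $\ell\ge0$, then
\[
\cL_m(\chi,\psi)\le C_M\av{(R+\ell)^{-1}}_\psi .
\]
If $m>0$, then also $\cL_m(\chi,\psi)\le\frac{3N}{2m}\|\nabla\chi\|_\infty^2\|\psi\|^2$.

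\textup{(2)} Let $\chi$ and $w>0$ be functions of $t=\ln R$ such that
\[
|\chi(t)-\chi(t')|^2\le w(t)\,w(t')\,F(t-t').
\]
Then $\cL_0(\chi,\psi)\le C_0\av{w^2R^{-1}}_\psi$ with an absolute constant $C_0$.
\end{lem}

\begin{proof}
(1) By symmetry in $x$ and $x'$, we may replace $|\psi(x)||\psi(x')|$ by $|\psi(x)|^2$. We bound $|\chi(x)-\chi(x')|$ by $2M|z|/(R+\ell)$ if $|z|\le(R+\ell)/2$, and by $2$ otherwise. Integrating in $z$ gives the first bound. The second one follows from $\int|z|^2\nu_m=3/m$.

(2) Fix $i$, and complete $y=(1-1/N)^{-1/2}x_i$ to orthogonal coordinates on $X$. Moving particle $i$ changes only $y$, to $y'=y+(1-1/N)^{1/2}z$. Hence $\nu_0(z)\,dz\le|y-y'|^{-4}dy'$. With $u=w\psi$ and $R'=|x'|$, we use
\[
2|u(x)||u(x')|\le\frac{|y|^2}{|y'|^2}|u(x)|^2+\frac{|y'|^2}{|y|^2}|u(x')|^2 .
\]
By symmetry, the $i$-th term of $\cL_0$ is then at most
\[
\int_X|u(x)|^2|y|^2I(x)\,dx,\qquad I(x)=\int_{\R^3}\frac{F(\ln(R'/R))}{|y-y'|^4\,|y'|^2}\,dy'.
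\]
The sum of $|y|^2$ over $i$ is at most $2R^2$. It therefore suffices to bound $R^3I(x)$ by an absolute constant. By scaling, let $R=1$. Then $|y|\le1$, $R'^2-1=|y'|^2-|y|^2$ and $|R'-1|\le|y-y'|$. There are three regions.
\begin{itemize}
\item If $\frac12\le R'\le2$, then $|y'|\le2$ and $F\le C|y-y'|^2(|y|+|y'|)^2$. The integrand is at most $C(|y'|^{-2}+|y-y'|^{-2})$.
\item If $R'>2$, then $|y'|\ge\sqrt3$, and both $|y'|$ and $|y-y'|$ are comparable to $R'$. The integrand is at most $C|y'|^{-11/2}$.
\item If $R'<\frac12$, then $|y'|\le R'$ and $|y-y'|\ge\frac12$. The integrand is at most $C|y'|^{-5/2}$.
\end{itemize}
Each bound is integrable over its region, with an absolute constant.
\end{proof}

Let $\kappa\le\kappa_N$, and let $\eta$ be radial with $|\eta|\le1$ and $|\nabla\eta|\le M/(R+\ell)$. We apply \eqref{ims} to $\chi=(\eta/2,\sqrt{1-\eta^2/4})$ and use $H\ge0$. This gives
\begin{equation}\label{cut}
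H[\eta\psi]\le4H[\psi]+C_M\av{(R+\ell)^{-1}}_\psi .
\end{equation}
In particular, a smooth radial cutoff that is constant near $0$ and near infinity acts boundedly on $\cQ$. For such cutoffs, \eqref{ims} extends to all $\psi\in\cQ$.

\subsection{Clusters}
Let $\sigma=\{A,B\}$ run over the splittings of $\{1,\dots,N\}$ into two nonempty sets. Choose a smooth function $\zeta\ge0$ that vanishes exactly on $(-\infty,c]$. If $c>0$ is small, the functions
\[
\prod_{i\in A,\,j\in B}\zeta\big(|x_i-x_j|/R\big)
\]
have no common zero on $X\setminus\{0\}$. Normalizing them, we obtain functions $J_\sigma$, homogeneous of degree zero, with $\sum_\sigma J_\sigma^2=1$. Each $J_\sigma$ is symmetric within $A$ and within $B$. On its support, the interaction between $A$ and $B$ is at most $C/R$.

Let $H_\sigma$ be $H$ without this interaction. Then \eqref{ims} and Lemma \ref{lem:ims} (1) yield
\begin{equation}\label{cluster}
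\sum_\sigma H_\sigma[J_\sigma\psi]\le H[\psi]+C\av{R^{-1}}_\psi,\qquad\psi\in\cD .
\end{equation}
Let $K=|A|$, and let $y$ be the difference of the centers of mass of $A$ and $B$. After a Fourier transform in $y$, with $Q=\frac KNP-i\nabla_y$, we have
\begin{equation}\label{fiber}
H_\sigma=\int^\oplus\big(H_K(Q)\otimes1+1\otimes H_{N-K}(P-Q)\big)\,dQ .
\end{equation}
The function $J_\sigma\psi$ has the prescribed statistics in each cluster. Hence all lower bounds for the smaller systems apply to it.

\begin{lem}[Adding a particle]\label{lem:add}
Let $\Phi$ be a smooth normalized $N$-particle state with all particles in the ball $\{|x|\le r\}$. Let $u\in C_c^\infty(\{|x|>r\};\C^q)$ be normalized. Then there is a normalized $(N+1)$-particle state $\Psi$ with
\[
h_{N+1}[\Psi]\le h_N[\Phi]+\Big\langle u,\Big(|p|-\frac{N\kappa}{|x|+r}\Big)u\Big\rangle .
\]
\end{lem}

\begin{proof}
Take $\Psi=a^*(u)\Phi$, where $a^*(u)$ is the creation operator. Since $a(u)\Phi=0$, the state $\Psi$ is normalized and its one-body density matrix is $\gamma_\Phi+|u\rangle\langle u|$. Since the supports are disjoint, its position distribution is the symmetrization of $|\Phi|^2\otimes|u|^2$. The bound follows.
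\end{proof}

Taking $u$ with small kinetic energy shows that $\kappa_{N+1}\le\kappa_N$. We also recall Kato's inequality $|p|\ge\frac2\pi|x|^{-1}$ on $\R^3$, whose constant is sharp \cite{He}. Applying it to every ordered pair of particles, we get
\begin{equation}\label{kato}
\kappa_N\ge\frac4{\pi(N-1)} .
\end{equation}

\section{The massless problem}\label{sec:massless}

Fix a unit vector $\be\in\R^3$. For $\kappa\le\kappa_K$, put $v_K=\inf\spec h_K(\be)\ge0$. By scaling and rotation,
\[
\inf\spec h_K(P)=v_K|P|.
\]
We prove Theorem \ref{thm:rem} by an induction on the particle number, based on the following hypothesis:
\begin{equation}\label{ind}\tag{I$_N$}
\text{for all }K<N,\ \ v_K>0\ \text{ and \eqref{sub} holds for $K$ particles and all }\theta\in(0,1).
\end{equation}
The hypothesis (I$_2$) is trivial, because $h_1(P)=|P|$.

\subsection{From clusters to total collapse}

\begin{prop}\label{prop:rem}
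If $\kappa\le\kappa_N$ and \eqref{ind} holds, then \eqref{unc} and \eqref{sub} hold.
\end{prop}

\begin{proof}
Write $h=h_N(0)$ and $S=\sum_i|k_i|^\theta$, so that $S[\psi]$ is comparable to $\|\psi\|_{\dot H^{\theta/2}(X)}^2$. By Fatou's lemma, it suffices to consider $\psi\in\cD$. We proceed in five steps.

\medskip\noindent
\textbf{Step 1.} We claim that if $\psi$ is supported in $\{R\ge\ell\}$, then
\begin{equation}\label{away}
S[\psi]\le C\big(\ell^{1-\theta}h[\psi]+\ell^{-\theta}\|\psi\|^2\big).
\end{equation}
By scaling, let $\ell=1$. For $K<N$, we have $|Q|\le h_K(Q)/v_K$. Hence \eqref{ind} gives
\[
\sum_{i\le K}|p_i|^\theta\le C\big(h_K(Q)+1\big)\quad\text{uniformly in }Q.
\]
By \eqref{fiber} and \eqref{cluster}, it follows that
\[
\sum_\sigma S[J_\sigma\psi]\le C\big(h[\psi]+\|\psi\|^2\big).
\]
Now $\psi=\sum_\sigma J_\sigma\cdot J_\sigma\psi$. On $\{R\ge1\}$, each $J_\sigma$ agrees with a bounded Lipschitz function on $X$, and such a function is a multiplier of $H^{\theta/2}(X)$. This proves \eqref{away}.

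\medskip\noindent
\textbf{Step 2.} We pass to logarithmic coordinates and study a resolvent. Let $\mathfrak h$ be the space of $L^2$ functions on the unit sphere of $X$ with the prescribed statistics. With $D=\dim X$, put
\[
\phi(t,\omega)=e^{(D-1)t/2}\psi(e^t\omega),\qquad \mathfrak a[\phi]=h[\psi].
\]
Then
\begin{equation}\label{weights}
\av{R^{-\theta}}_\psi=\int_\R e^{(1-\theta)t}\|\phi(t)\|_{\mathfrak h}^2\,dt,\qquad 0\le\theta\le1 .
\end{equation}
The form $\mathfrak a$ on $L^2(\R;\mathfrak h)$ is nonnegative and invariant under translations in $t$. It is closable, because it is unitarily equivalent to the form of the symmetric operator $R^{1/2}hR^{1/2}$ on $\cD$. Let $\mathsf A$ be the self-adjoint operator of its closure, and set
\[
\Lambda=C_0+1,\qquad G=(\mathsf A+\Lambda)^{-1},\qquad 1_j=1_{[j,j+1)}(t).
\]
We claim that
\begin{equation}\label{Gprop}
1_0G\ \text{is compact},\qquad \|1_jG1_k\|\le Ce^{-|j-k|/2}.
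\end{equation}

By \eqref{cut} with $\ell=0$, bounded smooth functions of $t$ with bounded derivative act boundedly on the form domain of $\mathsf A$. Take such a function $\eta$ with compact support. By \eqref{away},
\[
\|\eta\psi\|_{H^{\theta/2}}^2\le C\big(\mathfrak a[\phi]+\|\phi\|^2\big).
\]
Rellich's theorem now gives the first claim.

For the second claim, we argue as Combes and Thomas \cite{CT}. Let $f(t)$ be bounded and smooth with $|f'|\le1/2$. Then Lemma \ref{lem:ims} (2) applies with $\chi=w=e^f$, and \eqref{ims} gives
\[
\mathfrak a[e^f\phi]\le\operatorname{Re}\mathfrak a(e^{2f}\phi,\phi)+C_0\|e^f\phi\|^2 .
\]
This extends to the form domain. Take $\phi=Gg$. Since $\mathfrak a\ge0$, we obtain
\[
(\Lambda-C_0)\|e^f\phi\|^2\le\operatorname{Re}\av{e^f\phi,e^fg},
\]
and hence $\|e^fGe^{-f}\|\le1$. Choosing $f=\pm t/2$ on an interval containing the supports of $1_j$ and $1_k$, we obtain \eqref{Gprop}.

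\medskip\noindent
\textbf{Step 3.} We show that the symbol of $\mathsf A$ degenerates only at finitely many points, and to finite order. This is in the spirit of Kondrat'ev's theory of conical points \cite{Ko}.

Define $I_k(\tau):\mathfrak h\to L^2(\R;\mathfrak h)$ by $I_k(\tau)\Phi=1_k(t)e^{i\tau t}\Phi$, and put
\[
\widehat G(\tau)=\sum_{k\in\mathbb Z}I_0(\bar\tau)^*\,G\,I_k(\tau),\qquad|\operatorname{Im}\tau|<\tfrac12 .
\]
By \eqref{Gprop}, the series converges in norm, locally uniformly. It defines a holomorphic family of compact operators on $\mathfrak h$.

Also by \eqref{Gprop}, $G$ extends to a map from $L^\infty(\R;\mathfrak h)$ to $L^2_{\rm loc}(\R;\mathfrak h)$ that commutes with translations. For real $\tau$, the function $e^{-i\tau t}G(e^{i\tau\cdot}\Phi)$ is therefore constant in $t$. Its average over $[0,1]$ is $\widehat G(\tau)\Phi$. Superposing these plane waves shows that $G$ is the Fourier multiplier with symbol $\widehat G$. In particular, $0\le\Lambda\widehat G(\tau)\le1$ for real $\tau$.

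As $\tau\to\pm\infty$ along the real axis, $I_0(\tau)^*\to0$ strongly by the Riemann--Lebesgue lemma. Since $1_0G$ is compact, every term of the series tends to zero in norm. By dominated convergence, $\|\widehat G(\tau)\|\to0$.

The analytic Fredholm theorem \cite[Theorem VI.14]{RS} states that if $1$ minus a holomorphic compact family on a connected open set is invertible at one point, then its inverse is meromorphic. Thus $(1-\Lambda\widehat G(\tau))^{-1}$ is meromorphic in the strip, and it is bounded for large real $\tau$. Let $\tau_1,\dots,\tau_n$ be its real poles, repeated according to their order, and put
\[
\mathsf p(\tau)=\prod_{j=1}^n\frac{\tau-\tau_j}{\tau+i}\qquad(\mathsf p=1\text{ if }n=0).
\]
Then $\mathsf p(\tau)(1-\Lambda\widehat G(\tau))^{-1}$ and $\mathsf p(\tau)$ are both bounded on $\R$. Consequently,
\[
1-\Lambda\widehat G(\tau)\ge c\,|\mathsf p(\tau)|^2,\qquad\tau\in\R .
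\]
Since $\mathsf A\ge\Lambda(1-\Lambda G)$, we conclude that
\begin{equation}\label{symbol}
\int_\R|\mathsf p(\tau)|^2\,\|\widehat\phi(\tau)\|_{\mathfrak h}^2\,d\tau\le C\,h[\psi],
\qquad\widehat\phi(\tau)=\int_\R e^{-i\tau t}\phi(t)\,dt .
\end{equation}

\medskip\noindent
\textbf{Step 4.} We prove \eqref{unc}. For $0\le b\le1/2$, let
\[
\mathcal M(b)=\int_\R\big\|(\mathsf p\,\widehat\phi)(\tau+ib)\big\|_{\mathfrak h}^2\,d\tau .
\]
The function $\mathsf p\,\widehat\phi$ is holomorphic near this closed strip and decays rapidly in it. Let $g$ be the inverse Fourier transform of its restriction to $\R$. A shift of contour gives $\mathcal M(b)=2\pi\int e^{2bt}\|g(t)\|_{\mathfrak h}^2\,dt$. By H\"older's inequality,
\[
\mathcal M\big(\tfrac{1-\theta}2\big)\le\mathcal M(0)^\theta\,\mathcal M\big(\tfrac12\big)^{1-\theta}.
\]
On each line $\operatorname{Im}\tau=b>0$, the modulus of $\mathsf p$ is bounded above and bounded away from zero. By \eqref{weights}, the left side is therefore comparable to $\av{R^{-\theta}}_\psi$, and $\mathcal M(1/2)$ is comparable to $\|\psi\|^2$. Together with \eqref{symbol}, this proves \eqref{unc} for every $\theta\in(0,1)$.

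\medskip\noindent
\textbf{Step 5.} We prove \eqref{sub}. Let $\eta_0$ be a smooth nondecreasing function of $R$, equal to $0$ for $R\le1$ and to $1$ for $R\ge2$. For $j\ge1$, put $\eta_j(R)=\eta_0(2^jR)-\eta_0(2^{j-1}R)$. Then $\psi=\sum_{j\ge0}\eta_j\psi$.

Fix $\theta'\in(\theta,1)$, and let $\ell=2^{-j}$. We have $(R+\ell)^{-1}\le\ell^{\theta'-1}R^{-\theta'}$. Hence \eqref{cut} and \eqref{unc}, with exponent $\theta'$, give
\[
h[\eta_j\psi]\le C\ell^{\theta'-1}\big(h[\psi]+\|\psi\|^2\big),\qquad
\|\eta_j\psi\|^2\le C\ell^{\theta'}\big(h[\psi]+\|\psi\|^2\big).
\]
Inserting these bounds in \eqref{away}, we find
\[
S[\eta_j\psi]\le C\,2^{-j(\theta'-\theta)}\big(h[\psi]+\|\psi\|^2\big).
\]
The triangle inequality for $S[\,\cdot\,]^{1/2}$ now gives \eqref{sub} for $P=0$. The general case follows from \eqref{lip} and $|p_i|^\theta\le|k_i|^\theta+|P|^\theta$.
\end{proof}

\subsection{Massless minimizers force collapse}
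We first record the part of the HVZ theorem that we need. The argument is the usual one, with \eqref{sub} in place of coercivity.

\begin{lem}\label{lem:hvz}
Let $m\ge0$ and $\kappa\le\kappa_N$, and assume \eqref{sub}. Then the spectrum of $H_N(P)$ below $\Sigma_N(P)$ is discrete.
\end{lem}

\begin{proof}
Choose smooth radial functions with $\chi_L^2+\widetilde\chi_L^2=1$ and $\chi_L=\chi_1(\cdot/L)$, where $\chi_L=1$ for $R\le L$ and $\chi_L=0$ for $R\ge2L$. Write $H=H_N(P)$ and $\Sigma=\Sigma_N(P)$. For $\psi\in\cD$, it follows from \eqref{cluster} and \eqref{fiber} that
\[
H[\widetilde\chi_L\psi]\ge(\Sigma-C/L)\,\|\widetilde\chi_L\psi\|^2 .
\]
Since $H[\chi_L\psi]\ge0$, \eqref{ims} gives $H\ge\Sigma-\Sigma\chi_L^2-C/L$. By \eqref{sub} and Rellich's theorem, multiplication by $\chi_L$ is compact from $\cQ$ to $L^2$. The min-max principle then shows that the essential spectrum lies in $[\Sigma-C/L,\infty)$. We let $L\to\infty$.
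\end{proof}

The next proposition is where the idea of \cite{CGNO} enters the induction.

\begin{prop}\label{prop:alt}
Let $\kappa\le\kappa_N$, and assume \eqref{ind}. If $v_N=0$, then $\kappa=\kappa_N$, the operator $h_N(\be)$ has a nontrivial kernel, and $\kappa_{N+1}<\kappa_N$.
\end{prop}

\begin{proof}
We have $h_N(P)\ge(1-\kappa/\kappa_N)T_N(P)\ge(1-\kappa/\kappa_N)|P|$. Thus $v_N=0$ forces $\kappa=\kappa_N$. For $m=0$, we also have
\[
\Sigma_N(\be)\ge\min_{K<N}v_K>0,
\]
because $|Q|+|\be-Q|\ge1$. By Proposition \ref{prop:rem} and Lemma \ref{lem:hvz}, there is a normalized $\psi\in\cQ$ with $h_N(\be)\psi=0$. We now shrink this state and add a particle to it.

\medskip\noindent
\textbf{Step 1.} We localize the relative motion. By \eqref{ims}, we have $h_N(\be)[\chi_L\psi]\le\cL_0(\chi_L,\psi)$. The integrand of $\cL_0$ vanishes unless $x$ or $x'$ lies in $\{R>L\}$. The Cauchy--Schwarz inequality therefore gives
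\[
\cL_0(\chi_L,\psi)\le\frac CL\,\|\psi\|\,\|1_{\{R>L\}}\psi\|=o(1/L).
\]
We approximate $\psi$ in $\cQ$ by elements of $\cD$ and multiply by $\chi_L$. This yields normalized $\varphi_L\in\cD$, supported in $\{R\le2L\}$, such that
\[
h_N(\be)[\varphi_L]=o(1/L),\qquad\varphi_L\to\psi\ \text{ in }L^2 .
\]

\medskip\noindent
\textbf{Step 2.} We localize the center of mass $\bar x$. Fix a real, smooth, normalized function $g$ supported in the unit ball of $\R^3$. Let $\Phi_L$ be the normalized multiple of
\[
e^{i\be\cdot\bar x}\,g(\bar x/L)\,\varphi_L(x_1-\bar x,\dots,x_N-\bar x).
\]
With the unitary Fourier transform $\widehat g$, we have
\[
h_N[\Phi_L]=\int_{\R^3}|\widehat g(\xi)|^2\;h_N(\be+\xi/L)[\varphi_L]\,d\xi .
\]
The weight $|\widehat g|^2$ is even, and
\begin{equation}\label{even}
\tfrac12\Big(\sqrt{|p+w|^2+m^2}+\sqrt{|p-w|^2+m^2}\Big)\le\sqrt{|p|^2+|w|^2+m^2}.
\end{equation}
Using this with $m=0$ and $p_i=k_i+\be/N$, we obtain
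\[
L\,h_N[\Phi_L]\le o(1)+\sum_i\int|\widehat g(\xi)|^2
\Big\langle\min\Big\{|\xi|,\frac{|\xi|^2}{L|p_i|}\Big\}\Big\rangle_{\varphi_L}d\xi .
\]
The right side tends to zero by dominated convergence, since $\varphi_L\to\psi$ in $L^2$ and $p_i\neq0$ almost everywhere.

All particles of $\Phi_L$ lie in the ball of radius $3L$. Hence, for every $r>0$, a dilation of $\Phi_L$ with $L$ large is a normalized state $\Phi$ that has all particles in $\{|x|\le r\}$ and satisfies $h_N[\Phi]\le r$.

\medskip\noindent
\textbf{Step 3.} By \eqref{kato}, we have $N\kappa_N>2/\pi$. Since Kato's constant is sharp, there is a normalized $u\in C_c^\infty(\R^3\setminus\{0\};\C^q)$ with
\[
\big\langle u,(|p|-N\kappa_N|x|^{-1})u\big\rangle<0 .
\]
For small $r$, Lemma \ref{lem:add} produces a state with $h_{N+1}[\Psi]<0$ at the coupling $\kappa_N$. Therefore $\kappa_{N+1}<\kappa_N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rem}]
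Let $\kappa\le\kappa_N$, and suppose that (I$_K$) holds for some $2\le K<N$. Then $\kappa\le\kappa_{K+1}\le\kappa_K$. Proposition \ref{prop:rem} gives \eqref{sub} for $K$ particles. If $v_K=0$, then Proposition \ref{prop:alt} would give $\kappa=\kappa_K>\kappa_{K+1}$, which is impossible. Thus (I$_{K+1}$) holds. By induction,
\begin{equation}\label{always}
\text{\eqref{ind} holds whenever }\kappa\le\kappa_N ,
\end{equation}
and one more application of Proposition \ref{prop:rem} completes the proof.
\end{proof}

\section{Ground states}\label{sec:gs}

In this section, $m>0$, and constants may also depend on $P$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We argue by induction on $N$. Suppose that $E_K(Q)$ is an eigenvalue for all $2\le K<N$ and all $Q$.

\medskip\noindent
\textbf{Step 1.} We prove that $E_N(P)<\Sigma_N(P)$, following Zhislin \cite{Zh}. For $K<N$, the function $E_K$ is continuous by \eqref{lip}. It satisfies $E_K(Q)\ge v_K|Q|$, and $v_K>0$ by \eqref{always}. Hence there are $K$ and $Q$ with
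\[
\Sigma_N(P)=E_K(Q)+E_{N-K}(P-Q).
\]
We cut off the two ground states, using \eqref{ims} and the second bound of Lemma \ref{lem:ims} (1), and approximate them by smooth functions. For large $L$, this gives normalized smooth functions $\varphi_A$ and $\varphi_B$ of the internal variables of the two clusters. Their particles lie within distance $L$ of the respective centers of mass, and their energies exceed $E_K(Q)$ and $E_{N-K}(P-Q)$ by at most $C/L^2$. For a cluster with one particle, we take a unit spin vector.

With $y$ as in \eqref{fiber} and $g$ as above, let $\varphi$ be the normalized multiple of
\[
\varphi_A\,\varphi_B\;e^{i(Q-KP/N)\cdot y}\,g(y/L-10\be).
\]
The right side of \eqref{even} is at most $\sqrt{p^2+m^2}+|w|^2/(2m)$. Since $|\widehat g|^2$ is even, \eqref{fiber} gives $H_\sigma[\varphi]\le\Sigma_N(P)+C/L^2$. On the support of $\varphi$, we have
\begin{equation}\label{apart}
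(x_i-x_j)\cdot\be\ge7L\quad\text{and}\quad|x_i-x_j|\le13L\qquad\text{for }i\in A,\ j\in B .
\end{equation}
Consequently,
\[
H_N(P)[\varphi]\le\Sigma_N(P)+\frac C{L^2}-\frac\kappa{13L}.
\]

To restore the statistics, we sum the permuted copies of $\varphi$, with the appropriate signs, over all sets $A$ of size $K$. For two different sets $A$ and $A'$, choose $i\in A\setminus A'$ and $j\in A'\setminus A$. By \eqref{apart}, the quantity $(x_i-x_j)\cdot\be$ is at least $7L$ on one support and at most $-7L$ on the other. The two copies are thus orthogonal, and only $|z|\ge14L$ contributes to their cross term in \eqref{levy}. This cross term is at most
\[
N\int_{|z|\ge14L}\nu_m(z)\,dz\le\frac C{L^2}.
\]
For large $L$, we conclude that $E_N(P)<\Sigma_N(P)$.

\medskip\noindent
\textbf{Step 2.} By Theorem \ref{thm:rem} and Lemma \ref{lem:hvz}, $E_N(P)$ is an isolated eigenvalue of finite multiplicity. This closes the induction. For a normalized ground state $\psi$, we have
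\[
E_N(P)=h_N(P)[\psi]+\sum_i\Big\langle\sqrt{p_i^2+m^2}-|p_i|\Big\rangle_\psi>0 .
\]

\medskip\noindent
\textbf{Step 3.} Let $E^{(n)}$ be the ground state energies along couplings increasing to $\kappa_N$. Let $H$ and $E$ be the operator and its ground state energy at $\kappa_N$. Testing with a fixed element of $\cD$ shows that $\limsup_nE^{(n)}\le E$. Since $E\le H[\psi_n]\le E^{(n)}$, the sequence $\{\psi_n\}$ is minimizing for $H$. As $E$ is isolated and has finite multiplicity, a subsequence converges in $\cQ$ to a ground state. By \eqref{sub}, it converges in $H^s(X)$ for all $s<1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alt}]
Suppose first that $v_N>0$. Then $h_N(P)$ has a trivial kernel for $P\ne0$, and also for $P=0$ by \eqref{unc}. The function $E_N$ is continuous, positive and at least $v_N|P|$. It therefore has a positive minimum, which equals $\inf\spec H_N$.

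We next claim that
\begin{equation}\label{nocoer}
\text{there is no }c\in(0,1]\text{ with }h_N(0)\ge c\,T_N(0).
\end{equation}
Otherwise, \eqref{lip} gives $h_N(P)\ge c\,T_N(P)-2|P|$. Combined with $h_N(P)\ge v_N|P|$, this yields $h_N\ge c'T_N$ for some $c'>0$, which contradicts \eqref{kappaN}.

By \eqref{nocoer}, at any larger coupling the massless form at $P=0$ takes a negative value. It is then unbounded from below by scaling. All massive fibers are bounded perturbations of it, and so (A) holds.

Suppose now that $v_N=0$. By \eqref{always} and Proposition \ref{prop:alt}, we have $\kappa_{N+1}<\kappa_N$, and $h_N(\be)$ has a normalized zero mode $\psi$. Dilations and rotations of $\psi$ are zero modes for all $P\ne0$. As in \cite{CGNO}, we use them as trial states. By dominated convergence,
\[
E_N(\lambda\be)\le\sum_i\Big\langle\sqrt{\lambda^2p_i^2+m^2}-\lambda|p_i|\Big\rangle_\psi\to0
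\qquad\text{as }\lambda\to\infty .
\]
Thus (B) holds.

Finally, for bosons, \eqref{levy} gives $H_N(P)[\psi]\ge H_N(0)[|\psi|]$. The function $|\psi|$, times a fixed symmetric unit spin vector, is again a bosonic state. Hence $E_N(P)\ge E_N(0)>0$, which excludes (B).
\end{proof}

\section{Strict monotonicity of the critical couplings}\label{sec:mono}

In case (A), a critical star cannot be shrunk for free. However, it can be confined to a unit ball at a cost that does not depend on $N$, and this is enough.

\begin{lem}\label{lem:step}
There is an absolute constant $C_*$ such that, if $N\ge2$, $\kappa_N<\kappa_{N-1}$ and $N\kappa_N>C_*$, then $\kappa_{N+1}<\kappa_N$.
\end{lem}

\begin{proof}
Let $\kappa=\kappa_N$, $h=h_N(0)$ and $T=T_N(0)$. By Proposition \ref{prop:alt}, we may assume that $v_N>0$, so that \eqref{nocoer} holds.

Since $\kappa<\kappa_K$ for all $K<N$, we have $h_\sigma[J_\sigma\psi]\ge c\,T[J_\sigma\psi]$ for every splitting $\sigma$. By \eqref{cluster}, and by \eqref{ims} applied to $T$, we obtain
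\[
h[\psi]\ge c\,T[\psi]-C\av{R^{-1}}_\psi,\qquad\psi\in\cD .
\]
If $h\ge R^{-1}$ held on $\cD$, this would contradict \eqref{nocoer}. Hence there is $\psi\in\cD$ with $h[\psi]<\av{R^{-1}}_\psi$.

Choose a smooth partition $\sum_{j\in\mathbb Z}\vartheta(t-j)^2=1$ with $\vartheta$ supported in $(-1,1)$, and put $\psi_j=\vartheta(\ln R-j)\psi$. We apply Lemma \ref{lem:ims} (2) with a constant $w$. This gives
\[
\sum_jh[\psi_j]<C_1\sum_j\av{R^{-1}}_{\psi_j}
\]
with an absolute constant $C_1$. The same inequality must hold for one of the terms. After a dilation, we obtain a normalized $\varphi\in\cD$ supported in $\{e^{-2}\le R\le1\}$ with $h[\varphi]\le e^2C_1$.

Multiplying $\varphi$ by $g(\bar x)$ and normalizing, we get a state $\Phi$ with all particles in $\{|x|\le2\}$. By \eqref{lip},
\[
h_N[\Phi]\le e^2C_1+\int|\xi|\,|\widehat g(\xi)|^2\,d\xi .
\]
We now apply Lemma \ref{lem:add} with a fixed $u$ supported in $\{3<|x|<4\}$. It gives
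\[
h_{N+1}[\Psi]\le C_2-\frac{N\kappa_N}6
\]
with an absolute constant $C_2$. The lemma follows with $C_*=6C_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mono}]
By the theorem of Lieb and Yau \cite{LY87}, $N^{2/3}\kappa_N$ has a positive and finite limit. Hence $N\kappa_N>C_*$ for all $N\ge N_1$, for some $N_1\ge2$. Since $\kappa_N\to0$, there is $N_0\ge N_1$ with $\kappa_{N_0}<\kappa_{N_0-1}$. By Lemma \ref{lem:step} and induction, $\kappa_{N+1}<\kappa_N$ for all $N\ge N_0$.
\end{proof}

\end{document}
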